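\documentclass[a4paper,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\suc}{\mathrm{succ}}

\title{First order theories having Dedekind finite models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We determine which countable theories can have a Dedekind finite model in set theory without
choice, and show that such a model can always be forced onto a quotient of any given infinite weakly Dedekind finite
set. There is a parallel theorem for a stable form of dual Dedekind finiteness. The two satisfiability problems are
$\Sigma^1_1$-complete and $\Sigma^1_2$-complete respectively. As applications we answer both questions of
Panasawatwong and Truss about trees with $\omega$ levels.
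\end{abstract}

\maketitle

\setcounter{footnote}{1}\footnotetext{keywords: Dedekind finite, definable closure, generic structure, tree}

\section{Introduction}

Without the axiom of choice, AC, an infinite set may behave in some respects as though it were finite. A set is
{\em Dedekind finite} if $\omega$ does not inject into it, {\em dually Dedekind finite} if every surjection from it
to itself is injective, and {\em weakly Dedekind finite} if it does not map onto $\omega$. Following \cite{Truss74}
we write $\Delta$, $\Delta_5$ and $\Delta_4$ for these classes (here of sets rather than cardinals), so that
$\Delta_4 \subseteq \Delta_5 \subseteq \Delta$. One of the main aims in studying such sets, as in \cite{Truss95} and
\cite{PT}, is to find out what structures they can carry.

For $\Delta_4$ there is a complete answer. Plotkin \cite{Plotkin} showed that any $\aleph_0$-categorical theory has,
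in some model of ZF, a model on which every relation is definable with parameters, and which therefore lies in
$\Delta_4$. Conversely, Walczak-Typke \cite{Walczak} proved that every structure on an infinite member of $\Delta_4$
has an $\aleph_0$-categorical theory. Recent applications of this correspondence are given in \cite{BBH}. For the
larger classes, Truss points out in \cite{Truss19} that any similar characterization will need stronger languages.
Panasawatwong and Truss \cite{PT} construct many examples, and determine when the atoms of a Fraenkel--Mostowski
model with finite supports form a Dedekind finite set, but as far as we know no characterization has been found.

We give one here. Call a structure {\em bounded} if a natural number $\beta(\bar a)$ can be attached to each finite
tuple $\bar a$ so that, even after $\beta$ has been added to the language, at most $\beta(\bar a)$ elements are
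definable from $\bar a$. Our main result, Theorem \ref{4.2}, says that a countable theory has a Dedekind finite model
in some extension of the universe if and only if it has a countable bounded model. Moreover, one example generates
all the others. Given any infinite weakly Dedekind finite set, or any infinite Dedekind finite set of reals, the
required model can be forced onto a quotient of it. The Fraenkel--Mostowski method does not suffice for this theorem,
since some of these theories have no Dedekind finite model in any Fraenkel--Mostowski model.

Adding an ordinal rank to $\beta$ gives the corresponding theorem for a stable form of dual Dedekind finiteness. This
agrees with the usual form in every Fraenkel--Mostowski model, but we have not been able to decide whether it does so
in ZF.

These criteria cannot be made much simpler. Trakhtenbrot \cite{Trakhtenbrot} showed that the set of sentences having
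a finite model is $\Sigma^0_1$-complete. We show in Section 5 that for Dedekind finite models the corresponding set is
$\Sigma^1_1$-complete, and that for dually Dedekind finite models it is $\Sigma^1_2$-hard, and $\Sigma^1_2$-complete
in the stable case. Even among complete theories there is no Borel test, such as the Ryll-Nardzewski Theorem provides
for $\Delta_4$.

In the last section we answer the two questions at the end of \cite{PT}. The first is whether a tree with $\omega$
weakly Dedekind finite levels must have a balanced subtree. It must if the reals can be well-ordered, and so in all
Fraenkel--Mostowski models, but this is not provable in ZF. The second asks for a member of
$\Delta \setminus \Delta_5$ which cannot be built up from simpler sets by iterating the formation of trees. We give an
infinite Dedekind finite set which is the image of each of its infinite subsets, and deduce that it has this property.

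Our forcing is Henkin's construction, with the constants taken from a Dedekind finite set. For the theory of a pure
set this is essentially the forcing by which Monro \cite{Monro} added an amorphous set to Cohen's model. The class of
sets over which we force was singled out by Karagila and Schlicht \cite{KS}, and the combinatorial step is a version of
Neumann's separation lemma \cite{Neumann}. Definable closure in an enlarged language plays a similar role in the work of
Ackerman, Freer and Patel \cite{AFP} on invariant measures.

\section{Preliminaries}

We work in ZF, and refer to \cite{Jech} for symmetric extensions and Fraenkel--Mostowski models, and to \cite{Hodges}
for model theory. Unless otherwise stated, languages are countable and their symbols are coded by natural numbers, so
that a theory is a real. `Countable' includes `finite'. By an {\em extension} we mean a generic extension of a
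symmetric extension of the universe $V$, where either step may be trivial, and assertions about extensions are read in
terms of forcing as usual. By Shoenfield's Theorem, which does not need AC, $\Sigma^1_2$ statements are absolute between
$V$ and its extensions. The sets which are ordinal definable from given parameters have a canonical well-ordering, so
only finitely many of them can belong to any one Dedekind finite set.

Our trees have a root and at most $\omega$ levels, and $\suc(x)$ is the set of immediate successors of $x$. A tree is
{\em pruned} if it has no leaves. By \cite[Lemma 2.1]{PT}, $X \not\in \Delta_5$ if and only if some subset of $X$
carries a pruned tree. A set $Z \subseteq X \times \omega$ has {\em finite sections} if $\{i: (x,i) \in Z\}$ is finite
for each $x$. We say that $X$ is {\em stably} dually Dedekind finite, written $X \in \Delta_5^s$, if every such $Z$ lies
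in $\Delta_5$. Clearly $\Delta_5^s \subseteq \Delta_5$.

\begin{lemma} \label{2.1} In any Fraenkel--Mostowski model, $\Delta_5^s = \Delta_5$. \end{lemma}

\begin{proof} Suppose that in the model some $Z \subseteq X \times \omega$ with finite sections carries a pruned tree,
and let $H$ be the stabilizer of $X$ and the tree. In the ground model, where AC holds, choose a branch
$((x_n, i_n): n \in \omega)$, and let $Y_n$ be the $H$-orbit of $x_n$. Then $Y_n \times \{i_n\}$ is an orbit contained in
the $n$th level, and for $m < n$, passing to ancestors gives an $H$-invariant surjection from $Y_n$ to $Y_m$. As sections
are finite, each orbit occurs as $Y_n$ only finitely often. So there is an infinite set of indices, containing 0, for which
the $Y_n$ are pairwise disjoint. The surjections make the union of these into a pruned tree with root $x_0$. This is
$H$-invariant, so lies in the model, and shows that $X \not\in \Delta_5$ there. \end{proof}

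If $\beta$ is an ordinal-valued function on the non-empty finite tuples from a structure $M$, then $(M, \beta)$ denotes the
expansion of $M$ by a predicate for each non-empty set $\{\bar a \in M^k: \beta(\bar a) = \alpha\}$, and similarly for two
functions. We write $\dcl(\bar a)$ for the set of elements which are first order definable from $\bar a$. (In \cite{PT}
this notation is used for the possibly larger set of points fixed by the stabilizer of $\bar a$.) Consider the following
conditions, where $\beta$ takes values in $\omega$ and $\rho$ in the ordinals.

\begin{itemize}
\item[(B)] For every $\bar a$, $|\dcl(\bar a)| \le \beta(\bar a)$.
\item[(R)] For every $\bar a$ and $x$, at most $\beta(\bar a, x)$ elements $y$ satisfy both $x \in \dcl(\bar a, y)$ and
$\rho(\bar a, y) \ge \rho(\bar a, x)$.
\end{itemize}

\noindent We call $M$ {\em bounded} if for some $\beta$, (B) holds in $(M, \beta)$, and {\em ranked} if for some $\beta$
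and $\rho$, both (B) and (R) hold in $(M, \beta, \rho)$. In each case $\dcl$ is computed in the expansion. Ranked
structures are bounded, since removing predicates can only make $\dcl$ smaller.

A failure of (B) or (R) is witnessed by finitely many elements, finitely many defining formulae, and finitely many values
of $\beta$ and $\rho$. Each condition is therefore expressed by a scheme of first order sentences. It passes to any
elementarily equivalent structure, provided that there too every tuple is given a value by $\beta$ and $\rho$. Note also
that if $\beta$ and $\rho$ are invariant under the automorphisms of $M$, then an element which is moved by an automorphism
fixing $\bar a$ lies outside $\dcl(\bar a)$, even in the expansion.

\section{Generic quotients of Dedekind finite sets}

As in \cite{BFK}, a set $A$ is called {\em Cohen finite} if the set of its finite subsets is Dedekind finite. This holds if
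$A \in \Delta_4$, since then the whole power set of $A$ is Dedekind finite (see \cite[Lemma 4.1]{Truss19}). It also holds if
$A$ is a Dedekind finite set of reals. So Cohen's basic symmetric extension, which can be formed over any model of ZF,
contains an infinite Cohen finite set.

Fix an infinite Cohen finite set $A$ and a complete theory $T$, and regard the members of $A$ as new constants. A
{\em condition} is a sentence of the enlarged language which is consistent with $T$, and $q \le p$ means that
$T \vdash q \to p$. We shall often use the following fact.

\begin{itemize}
\item[($*$)] If $q$ is a condition, $q \le \exists \bar y \, \varphi(\bar a, \bar y)$, and $\bar b$ is a tuple of distinct
constants not occurring in $q$ or $\bar a$, then $q \wedge \varphi(\bar a, \bar b)$ is a condition.
\end{itemize}

\noindent Let $G$ be a generic filter. It is a complete theory containing $T$, and by ($*$) it has witnesses. Write $[a]$
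for the set of $b \in A$ such that $a = b$ lies in $G$. These classes form a model $M$ of $T$, in which $\varphi([\bar a])$
holds if and only if $\varphi(\bar a) \in G$. We call $M$ the {\em generic quotient} of $A$ for $T$. By ($*$) again, every
class $[a]$ is infinite.

\begin{lemma} \label{3.1} Let $\mathfrak M \in V$ be a model of $T$, and let $(\theta_n(\bar x): n \in \omega) \in V$ be a
sequence of formulae. If every tuple of the appropriate length from $\mathfrak M$ satisfies some $\theta_n$, then the same
is true in $M$. \end{lemma}

\begin{proof} Given a condition $q$ and a tuple $\bar a$ from $A$, we can interpret the finitely many constants involved so
that $q$ holds in $\mathfrak M$, as $T$ is complete. Then some $\theta_n(\bar a)$ holds too, so $q \wedge \theta_n(\bar a)$
is a condition. The result follows by genericity. \end{proof}

The next theorem says that $M$ carries essentially no structure beyond what was put there.

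\begin{theorem} \label{3.2} For any sequence $(R_n: n \in \omega)$ in $V[G]$ of finitary relations on $M$, there is a single
finite tuple from $M$ over which each $R_n$ is a union of definable sets. Furthermore, every Dedekind finite set of $V$
remains Dedekind finite in $V[G]$. \end{theorem}

\begin{proof} Let $\dot R$ be a name for the sequence, and work in $V$. As $A$ is Cohen finite, only finitely many finite
subsets of $A$ are ordinal definable from $T$, $A$ and $\dot R$. Let $C$ be their union and $\bar c$ an enumeration of $C$.
Say that a set is {\em specified} if it is ordinal definable from $T$, $A$, $\dot R$ and $\bar c$. Any specified finite
subset of $A$ is contained in $C$. For if we let $\bar c$ vary in its definition over the finitely many enumerations of $C$,
and take the union of the finite subsets of $A$ which result, we obtain a finite set which is ordinal definable without
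$\bar c$.

We first show that if $D$ is a non-empty specified set of tuples from $A \setminus C$, then every finite subset of $A$ is
avoided by some member of $D$. Suppose not. Let $m$ be the least size of a subset of $A$ meeting every member of $D$, and let
$\mathcal F$ be the family of such subsets of size $m$. By downward induction on $|B| \le m$, each $B \subseteq A$ is
contained in only finitely many members of $\mathcal F$. This is clear if $|B| = m$. If $|B| < m$, then some $\bar d \in D$
avoids $B$, and any member of $\mathcal F$ containing $B$ contains $B \cup \{e\}$ for one of the finitely many entries $e$ of
$\bar d$. Taking $B = \emptyset$ shows that $\mathcal F$ is finite. So $\bigcup {\mathcal F}$ is a specified finite set, and
is contained in $C$. This is absurd, since no member of $D$ meets $C$.

Now take a tuple in $R_n$. As the classes are infinite, we may write it as $[\bar a]$, where the entries of $\bar a$ are
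distinct and lie outside $C$. Some condition in $G$ forces $[\bar a] \in \dot R_n$. Write it as
$\varphi(\bar c, \bar a, \bar e)$, where $\bar e$ lists the remaining constants. Let $D$ be the set of all tuples
$(\bar a', \bar e')$ of distinct members of $A \setminus C$ such that
\[ \varphi(\bar c, \bar a', \bar e') \Vdash [\bar a'] \in \dot R_n. \]
This set is non-empty and specified. Let $\psi(\bar c, \bar x)$ be $\exists \bar y \, \varphi(\bar c, \bar x, \bar y)$.
Suppose that $\bar b$ is any tuple from $A$ and $q \le \psi(\bar c, \bar b)$. Choose $(\bar a', \bar e') \in D$ avoiding
$\bar b$ and the constants of $q$. By ($*$),
\[ q \wedge \bar a' = \bar b \wedge \varphi(\bar c, \bar a', \bar e') \]
is a condition, and it forces $[\bar b] \in \dot R_n$. It follows that $\psi(\bar c, \bar b)$ itself forces
$[\bar b] \in \dot R_n$. So the set defined in $M$ by $\psi([\bar c], \bar x)$ is contained in $R_n$, and it contains
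$[\bar a]$. This proves the first statement.

For the second, let $\dot R$ instead name a function from $\omega$ to a Dedekind finite set $X \in V$, and define $C$ as
before. Suppose that $\varphi(\bar c, \bar e)$ decides the value at $n$, and let $D$ consist of all tuples $\bar e'$ of distinct
members of $A \setminus C$ for which $\varphi(\bar c, \bar e')$ decides this value. Disjoint members of $D$ give compatible
conditions, by ($*$), and any two members are avoided by a third. So they all decide the same value, which is therefore
specified. Only finitely many members of $X$ are specified, so the function has finite range. \end{proof}

In particular each $R_n$ is a {\em union of types} over the given tuple, meaning that it does not separate tuples having the
same type over it. If $T$ is $\aleph_0$-categorical then each $R_n$ is definable, and we recover Plotkin's theorem.

\section{Theories having models in $\Delta$ and $\Delta_5$}

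We begin with the restrictions which ZF imposes. We say that a structure lies in one of our classes if its domain does.

\begin{theorem} \label{4.1} If a theory has a model in $\Delta$, then it has a countable bounded model. If it has a model in
$\Delta_5^s$, then it has a countable ranked model. \end{theorem}

\begin{proof} Let $M$ be the given model, and let $K(\bar a)$ be the set of its elements which are ordinal definable from $M$
and $\bar a$. This set has a canonical well-ordering, so is finite. It contains the entries of $\bar a$, and if it contains the
entries of $\bar b$ then it contains $K(\bar b)$. Put $\beta(\bar a) = |K(\bar a)|$.

If we are only given that $M \in \Delta$, let $\rho$ be identically 0. If $M \in \Delta_5^s$, fix $\bar a$, and write
$x \prec y$ when $K(\bar a, x)$ is a proper subset of $K(\bar a, y)$. Suppose that some non-empty $Y \subseteq M$ has no
$\prec$-maximal element, and take $y_0 \in Y$. Then the finite chains $y_0 \prec y_1 \prec \dots \prec y_k$ in $Y$ form a pruned
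tree. All terms of a chain ending at $y$ lie in $K(\bar a, y)$. So there are only finitely many such chains, and the canonical
ordering of $K(\bar a, y)$ lets us number them. The tree can therefore be copied onto a subset of $M \times \omega$ with finite
sections, a contradiction. Hence we may define
\[ \rho(\bar a, x) = \sup \{\rho(\bar a, y) + 1: x \prec y\} \]
by well-founded recursion.

In both cases $\beta$ and $\rho$ are definable from $M$ in set theory, so in $(M, \beta, \rho)$ we have
$\dcl(\bar a) \subseteq K(\bar a)$. This gives (B). In the second case, if $x \in K(\bar a, y)$ and
$\rho(\bar a, y) \ge \rho(\bar a, x)$, then $x \not\prec y$, and so $y \in K(\bar a, x)$. This gives (R).

It remains to find a countable model, bearing in mind that $\rho$ may take uncountably many values. For a set $I$ of ordinals,
let ${\mathcal L}_I$ consist of the original symbols, the predicates for $\beta$, and the predicates for the values of $\rho$ in
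$I$. Start with $I_0 = \emptyset$. To obtain $I_{m+1}$ from $I_m$ we add, for each formula $\varphi(\bar x)$ of
${\mathcal L}_{I_m}$ which is satisfiable in $M$, the least value taken by $\rho$ on the tuples satisfying it. These sets come with
canonical enumerations, so their union $I$ is countable. In the ${\mathcal L}_I$-theory of $(M, \beta, \rho)$, none of the partial
types saying that $\bar x$ has no $\beta$-value, or no $\rho$-value in $I$, is isolated. The Omitting Types Theorem, which needs no
choice for countable languages, gives a countable model of this theory omitting them all. It satisfies (B), and in the second case
(R). \end{proof}

Our main result is that there are no other restrictions.

\begin{theorem} \label{4.2} For any theory $T$ in a countable language, the following are equivalent.

(i) $T$ has a countable bounded model.

(ii) In some extension, $T$ has a Dedekind finite model.

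\noindent If they hold, and $A$ is any infinite Cohen finite set, then in some generic extension $T$ has a Dedekind finite model
which is a quotient of $A$.

The same is true with `ranked' in place of `bounded', and models in $\Delta_5^s$ in place of Dedekind finite models. \end{theorem}

\begin{proof} Assume (i), and let $A$ be given. Let $(\mathfrak M, \beta)$ be a countable model of $T$ satisfying (B), and let $M$
be the generic quotient of $A$ for the complete theory of $(\mathfrak M, \beta)$. By Lemma \ref{3.1} every tuple from $M$ has a
$\beta$-value, and so (B) holds in $M$. If $(x_n)$ is a sequence of elements of $M$, then Theorem \ref{3.2}, applied to the sets
$\{x_n\}$, gives a tuple $\bar c$ such that every $x_n$ lies in the finite set $\dcl(\bar c)$. So $M$ is Dedekind finite.

In the ranked case we use the theory of $(\mathfrak M, \beta, \rho)$, whose language is countable since $\mathfrak M$ is. As before,
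(B) and (R) hold in $M$. Suppose that some $Z \subseteq M \times \omega$ with finite sections carries a pruned tree. For
$i, j, n \in \omega$, let $R_{ijn}$ be the set of pairs $(x, y)$ such that $(x, i)$ is the ancestor of $(y, j)$ on level $n$. Take
$\bar c$ as in Theorem \ref{3.2} for all these relations. In each of them $y$ determines $x$, so $x \in \dcl(\bar c, y)$ whenever
$(x, i)$ lies below $(y, j)$. Choose a node $(x, i)$ for which $\rho(\bar c, x)$ is least. By (R), only finitely many $y$ occur in
nodes $(y, j)$ above it. As sections are finite, there are only finitely many such nodes, which is impossible in a pruned tree. Hence
$M \in \Delta_5^s$.

To deduce (ii) from (i), carry out this construction over Cohen's symmetric extension of $V$. Conversely, if (ii) holds, then by
Theorem \ref{4.1}, (i) holds in the extension. Now (i) is a $\Sigma^1_1$ statement about $T$. Its ranked version is $\Sigma^1_2$, since
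the range of $\rho$ may be replaced by a well-ordering coded by a real. So in either case (i) holds in $V$. \end{proof}

\begin{corollary} \label{4.3} For any sentence $\sigma$, ZF proves that $\sigma$ has no Dedekind finite model if and only if ZFC proves
that $\sigma$ has no countable bounded model. \end{corollary}

\begin{proof} Theorems of ZF hold in every extension, so one direction follows from Theorem \ref{4.2}. For the other, the non-existence
of a countable bounded model is absolute between $L$ and $V$, and we apply Theorem \ref{4.1}. \end{proof}

There are two simpler criteria which one might have expected. The first is that $T$ should have a countable model in which $\dcl$ is
{\em locally finite}, that is, finite on each tuple. The second, suggested by \cite[Lemma 4.5]{PT}, is that it should have one in which
the stabilizer of each tuple fixes only finitely many points. The first is necessary and the second is sufficient, but neither is
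equivalent to ours. To see this we use a construction which will be needed again in the next section.

Let $B$ be a countable structure for a language of unary predicates, such that in every reduct to a finite language, each atomic type
which is realized is realized infinitely often. Let $\theta = (\theta_m(x,y): m \in \omega)$ be a sequence of quantifier-free formulae.
Form $B^\theta$ by adding a new point $g_m(a,b)$ for each $m$ and each pair $(a,b)$ satisfying $\theta_m$. Its relations are the
predicates of $B$, a predicate for the {\em base} $B$, and the graphs of the partial functions $g_m$. Call a base {\em sparse} if each
pair from it satisfies only finitely many $\theta_m$.

\begin{lemma} \label{4.4} (i) Any Dedekind finite model of the theory of $B^\theta$ has a sparse base.

(ii) If $B$ and $B'$ have isomorphic reducts to each finite language, then $B^\theta$ and $(B')^\theta$ are elementarily equivalent.

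(iii) If $B$ is sparse then $\dcl$ is locally finite in $B^\theta$. If also each atomic type realized in $B$ is realized infinitely
often, then $B^\theta$ is bounded. \end{lemma}

\begin{proof} (i) For fixed $a$ and $b$, the points $g_m(a,b)$ which exist are distinct, and are indexed by a subset of $\omega$.

(ii) Take a finite sublanguage, enlarged so that along with $g_m$ it contains the symbols of $\theta_m$. An isomorphism between the
reducts of the bases extends to the values of these $g_m$. The remaining new points carry no structure in the reducts, and their number
is either 0 on both sides or $\aleph_0$ on both sides. So the reducts are isomorphic.

(iii) Given $\bar a$, let $F$ be the set of base points which occur in $\bar a$, either as entries or as arguments of entries. Let
$F^+$ consist of $F$ and all the points $g_m(a,b)$ with $a, b \in F$. This is finite, and we put $\beta(\bar a) = |F^+|$. Any point
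outside $F^+$ is, or has as an argument, a base point $b \not\in F$. In any sufficiently large finite reduct, we can move it while
fixing $\bar a$, by exchanging $b$ with another base point outside $F$ of the same atomic type. So $\dcl(\bar a) \subseteq F^+$. Under
the further hypothesis the exchange can be made by an automorphism of the whole of $B^\theta$. This preserves $\beta$, and so (B) holds.
\end{proof}

Now let $B$ be the set of finite subsets of $\omega$, with $P_n(a)$ meaning that $n \in a$. In any structure having these predicates,
we write $u(a) = \{n: P_n(a)\}$. Let $\theta_m$ say that $x \neq y$ and that $x$ and $y$ agree on $P_0, \ldots, P_m$, and let
$\theta'_m$ be $\theta_m \vee P_m(x)$. Then $B$ is sparse for both sequences.

In $B^{\theta'}$, $\dcl$ is locally finite. However, in a Dedekind finite model of its theory, $u$ would inject the infinite base into
the countable set of finite subsets of $\omega$, by Lemma \ref{4.4}(i). So there is no such model.

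In $B^\theta$, let $\beta$ be as in the proof of Lemma \ref{4.4}(iii). As $\theta_{m+1}$ implies $\theta_m$, the statement
$\beta(\bar a) = n$ involves only the $g_m$ with $m \le n$, and is first order. So adding $\beta$ does not change $\dcl$, and
$B^\theta$ is bounded. Its theory therefore has a Dedekind finite model in some extension. But $u$ injects the base of any such model
into the power set of $\omega$, so there is none in a Fraenkel--Mostowski model, where that power set can be well-ordered.

\section{The complexity of satisfiability}

In this section we assume AC in $V$, though not of course in its extensions. The idea of the first result is that Dedekind finiteness
can force a model of arithmetic to be standard, and dual Dedekind finiteness can in addition force a relation to be well-founded.

\begin{theorem} \label{5.1} The set of sentences which have a Dedekind finite model in some extension is $\Sigma^1_1$-complete. The set
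of those which have a model in $\Delta_5^s$ in some extension is $\Sigma^1_2$-complete, and the corresponding set for $\Delta_5$ is
$\Sigma^1_2$-hard. \end{theorem}

\begin{proof} The upper bounds follow from Theorem \ref{4.2}. For the lower bounds, suppose that we are given an arithmetical statement
$\psi(r)$ about a set $r \subseteq \omega$, and a binary relation $\lhd$ on $\omega$, arithmetically defined from $r$, which always has
arbitrarily long finite chains $s_0 \lhd \dots \lhd s_k$. We describe a sentence $\sigma$, computable from these definitions.

The language has a unary function $p$ and an equivalence relation, the class of $x$ being written $|x|$. It has further relations which
induce $+$, $\times$, $<$ and a unary predicate $r$ on the set of classes, and one which assigns a class $\#x$ to each element $x$. The
sentence $\sigma$ says that they do so, and that

\begin{itemize}
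\item[(a)] the classes form the non-negative part of a discretely ordered ring, in which $\psi(r)$ holds;
\item[(b)] if $|x| > 0$ then $|p(x)| = |x| - 1$;
\item[(c)] every class has the form $\#x$, and if $\#x \lhd t$, then there is $y$ such that $p(y) = x$, $|y| = |x| + 1$ and $\#y = t$.
\end{itemize}

Let $M$ be a Dedekind finite model of $\sigma$. If some $|x|$ were non-standard, then $x, p(x), p^2(x), \ldots$ would be distinct. So the
classes form a copy of $\omega$, and $r$ is a real satisfying $\psi$. Suppose that there is an infinite chain
$s_0 \lhd s_1 \lhd \cdots$. Take $x_0$ with $\#x_0 = s_0$, and let
\[ L_0 = \{x_0\}, \qquad L_{k+1} = \{y: p(y) \in L_k, \; |y| = |x_0| + k + 1, \; \#y = s_{k+1}\}. \]
By (c), these are the levels of a pruned tree. So if $M \in \Delta_5$, there is no infinite chain.

Conversely, suppose that $r$ satisfies $\psi$ and that $\lhd$ has no infinite chain. Let $M$ consist of all sequences
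$x = ((s_0, i_0), \ldots, (s_k, i_k))$ of pairs of natural numbers such that $s_0 \lhd \dots \lhd s_k$. Put $|x| = k$ and $\#x = s_k$, and
let $p$ delete the last term if $k > 0$, and fix $x$ if $k = 0$. With the usual arithmetic and the given $r$, this is a model of $\sigma$.
We check that it is ranked. Let $F(\bar a)$ be the set of non-empty initial segments of entries of $\bar a$, and let
$\beta(\bar a) = |F(\bar a)|$. Choose an ordinal-valued function $f$ on $\omega$ such that $s \lhd t$ implies $f(t) < f(s)$, and an ordinal
$\Omega$ above its range. Let $\rho(\bar a, x)$ be $\Omega$ if $x \in F(\bar a)$, and $f(\#x)$ otherwise. Both $\beta$ and $\rho$ are invariant
under automorphisms. Any element outside $F(\bar a)$ can be moved by an automorphism which fixes $\bar a$ and changes one of the indices
$i_j$. So $\dcl(\bar a) \subseteq F(\bar a)$, giving (B). Now suppose that $x \in \dcl(\bar a, y)$ and
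$\rho(\bar a, y) \ge \rho(\bar a, x)$. If $x \in F(\bar a)$, then $y \in F(\bar a)$. If not, then $x$ is an initial segment of $y$, and the
inequality forces $y = x$. This gives (R).

A $\Sigma^1_1$ set $E \subseteq \omega$ has the form $\{e: \exists r \, \psi_e(r)\}$, where $\psi_e$ is arithmetical and computable from $e$.
For this we take $s \lhd t$ to mean $t < s$. A $\Sigma^1_2$ set $E$ consists of those $e$ such that for some $r$, a tree $\tau(e, r)$ on
$\omega$, uniformly recursive in $r$, has no infinite branch. For this we take $\psi$ to be trivial, and $\lhd$ to be the disjoint union of
the previous relation with the relation of immediate extension on $\tau(e,r)$. Write $\sigma_e$ for the resulting sentence. In either case, if
$e \in E$ then $\sigma_e$ has a countable ranked model, and hence a model in $\Delta_5^s$ in some extension. If in some extension $\sigma_e$
has a model in $\Delta$ (in the first case) or $\Delta_5$ (in the second), then $e \in E$ holds there, and so also in $V$. \end{proof}

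Whether a complete theory can have a model in $\Delta_4$ is decided by counting its types, which is a Borel condition. Nothing similar is
possible for $\Delta$.

\begin{theorem} \label{5.2} The set of complete theories which have a Dedekind finite model in some extension is a complete analytic set, and
so is not Borel. \end{theorem}

\begin{proof} It is analytic by Theorem \ref{4.2}. Fix a map $h: \omega \to \omega^{<\omega}$ taking each value infinitely often. For finite
$u \subseteq \omega$ put $h^*(u) = h(\max u)$, and let $h^*(\emptyset)$ be the empty sequence. Let $B$ be the set of triples $(k, u, i)$, where
$k, i \in \omega$ and $u \subseteq \omega$ is finite. Such a triple satisfies the predicate $C_k$, and the predicates $P_n$ for $n \in u$, and no
others. Given a tree $\tau \subseteq \omega^{<\omega}$, let $\theta_{k,m}(x,y)$ say that $C_k(x)$ and $C_{k+1}(y)$ hold, and that either $P_m(x)$
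holds, or else $h^*(u(y) \cap m)$ is not a proper extension of $h^*(u(x) \cap m)$ lying in $\tau$. This is a countable family of quantifier-free
formulae. The theory $T_\tau$ of $B^\theta$ is a Borel function of $\tau$.

Suppose that $T_\tau$ has a Dedekind finite model in some extension. By Lemma \ref{4.4}(i), $u(a)$ is finite for every $a$ in any $C_k$, and
whenever $a \in C_k$ and $b \in C_{k+1}$, $h^*(u(b))$ is a proper extension of $h^*(u(a))$ lying in $\tau$. Taking for each $k$ the first value of
$h^*(u(a))$ on $C_k$, in a fixed enumeration of $\omega^{<\omega}$, we find an infinite branch of $\tau$. So $\tau$ has one in $V$.

Conversely, let $z$ be an infinite branch, and let $B'$ consist of the triples $(k,u,i)$ such that $h^*(u) = z \upharpoonright k$. By the choice of
$h$, $B$ and $B'$ have isomorphic reducts to each finite language. Also $B'$ is sparse, and realizes each of its atomic types infinitely often. By
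Lemma \ref{4.4}, $(B')^\theta$ is a bounded model of $T_\tau$. We have thus reduced the set of ill-founded trees to the given set. \end{proof}

\section{Balanced trees}

Two sets are {\em equivalent} if they carry models of the same complete theories. As in \cite{PT}, a {\em subtree} is a non-empty downward closed
subset, and a pruned tree is {\em balanced} if any two nodes on the same level have equivalent successor sets. It is shown in
\cite[Lemma 4.1]{PT} that every tree with $\omega$ finite levels has a balanced subtree, and in \cite[Theorem 4.2]{PT} that its levels can be
partitioned so that the number of successors which a node has in each piece depends only on the piece containing the node. The first question
posed there is whether these results extend to weakly Dedekind finite levels. Under a mild hypothesis they do.

\begin{theorem} \label{6.1} Suppose that the reals can be well-ordered, and let $S$ be a tree with $\omega$ levels $L_k$, all in $\Delta_4$. Then
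there is a sequence of finite ordered partitions $\pi_k$ of the $L_k$ such that, for all $X \in \pi_k$ and $Y \in \pi_{k+1}$, the sets
$\suc(x) \cap Y$ for $x \in X$ are equivalent to one another. Moreover $S$ has a balanced subtree. With no hypothesis on the reals, the same
conclusions hold if `equivalent' is weakened to `carrying models of the same sentences'. \end{theorem}

\begin{proof} Fix a well-ordering $w$ of the reals, and call a set {\em specified} if it is ordinal definable from $S$ and $w$. The power set of
$L_k$ is Dedekind finite, so the specified subsets of $L_k$ form a finite Boolean algebra. Let $\pi_k$ be its set of atoms, with the canonical
ordering. Every theory $T$ is a real, and so is specified. Hence the set of $x \in X$ for which $\suc(x) \cap Y$ carries a model of $T$ is
specified, and is either empty or equal to $X$. This proves the first statement.

Images and inverse images of specified sets under the predecessor map are specified, so this map sends each member of $\pi_{k+1}$ onto a member of
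$\pi_k$. The $\pi_k$ are therefore the levels of an infinite finitely branching tree. Its nodes are well-ordered, so it has an infinite branch
$(X_k)$, and $\bigcup_{k \in \omega} X_k$ is a balanced subtree of $S$. For the last statement we simply omit $w$, as sentences are specified in any
case. \end{proof}

The same proof works if there are atoms, taking the set of atoms as a further parameter. So the answer is positive in every Fraenkel--Mostowski
model. Nevertheless the hypothesis cannot be dropped. The idea is to let each node decide the arities of some random hypergraphs on its
successors, and to make these decisions so generically that no other node can imitate them.

\begin{theorem} \label{6.2} In some extension there is a pruned tree $S$, all of whose levels lie in $\Delta_4$, such that

(i) the union of any $\omega$-sequence of finite subsets of $S$ is finite,

(ii) if $x$ and $y$ are distinct nodes, then no infinite subset of $\suc(x)$ is equivalent to a subset of $\suc(y)$.

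\noindent This tree has no balanced subtree, and its levels have no partitions as in Theorem \ref{6.1}. \end{theorem}

\begin{proof} We use unary predicates $L_k$ for $k \in \omega$ and $I$, a unary function $p$, and for each $n \ge 3$ a unary predicate $P_n$ and an
$(n+1)$-ary relation $R_n$. Members of the $L_k$ are called {\em nodes}, and the {\em successors} of $x \in L_k$ are the $z \in L_{k+1}$ with
$p(z) = x$. Consider the finite structures in which

\begin{itemize}
\item[(a)] $I$ and the $L_k$ partition the domain, and $L_0$ is a single point, fixed by $p$;
\item[(b)] $p$ maps $L_{k+1}$ into $L_k$, and maps $I$ into the set of nodes;
\item[(c)] each $P_n$ is contained in $I$, and all but finitely many are empty;
\item[(d)] $R_n(a, z_1, \ldots, z_n)$ implies that $P_n(a)$ holds and that the $z_i$ are distinct successors of $p(a)$.
\end{itemize}

\noindent There are countably many of these up to isomorphism. They are closed under substructures, all contain a root, and amalgamate freely, so
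they have a Fra\"iss\'e limit $\mathfrak M$. The reduct of $\mathfrak M$ which omits all $P_m$ and $R_m$ from some point on is also homogeneous. For
it has the extension property, since an extension of a finite substructure in the smaller language can be expanded without adding any instances of
the omitted relations.

Working over Cohen's model, let $M$ be a generic quotient for the theory of $\mathfrak M$. By Lemma \ref{3.1}, each element of $M$ is a node or lies
in $I$. So finite sets generate finite substructures, and the nodes form a pruned tree $S$. For $a \in I$ the set $u(a) = \{n: P_n(a)\}$ may now be
infinite. We need three facts, in which $F$ is any finite substructure of $M$.

\begin{itemize}
\item[(1)] Tuples of nodes having the same quantifier-free type over $F$ have the same type over $F$. Only finitely many types over $F$ occur among
tuples of a given length from given levels.
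\item[(2)] Any structure formed from $F$ by adding finitely many nodes, subject to (a), (b) and (d), embeds in $M$ over $F$.
\item[(3)] If $a, a_1, \ldots, a_k \in I$, where $a$ differs from all the $a_i$, and $\ell \in \omega$, then there is $n \in u(a)$ such that no
$u(a_i)$ meets the interval $[n, n + \ell]$.
\end{itemize}

\noindent By (d), $R_n$ is empty on any substructure having at most $n$ elements. So once the restriction of $F$ to $p$, $I$ and the $L_k$, and the
levels of the additional nodes, have been fixed, only finitely many atomic formulae involving those nodes are relevant. Hence (1) and (2) are schemes
of first order statements. They hold in $\mathfrak M$ by homogeneity, and so they hold in $M$. For (3), let $q$ be a condition which implies the
hypotheses, and choose $n \ge 3$ so that no $P_m$ or $R_m$ with $m \ge n$ occurs in $q$. Realize $q$ in $\mathfrak M$. In the substructure generated by
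its constants, erase all $P_m$ and $R_m$ with $m \ge n$, and then declare that $P_n(a)$ holds. Embed the result in $\mathfrak M$. By homogeneity of
the reduct, $q$ is still true. So $q$ is compatible with the conclusion for this $n$, and (3) follows by genericity.

By Theorem \ref{3.2}, the terms of any sequence of subsets of $L_k$ are unions of types over a single $F$. By (1), only finitely many of them are
distinct, and so $L_k \in \Delta_4$. By (1) and (2), the type over $F$ of a node outside $F$ has infinitely many realizations. So any finite set of
nodes which is a union of types over $F$ is contained in $F$, and Theorem \ref{3.2} gives (i).

For (ii), let $Y \subseteq \suc(x)$ be infinite. It is a union of types over some $F$ containing $x$. Take $z \in Y \setminus F$. Take also
$a \in I \setminus F$ with $p(a) = x$, noting that the theory says that there are infinitely many members of $I$ which $p$ maps to $x$. By an
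{\em $N$-pattern} of a relation we mean the relation induced on $\{1, \ldots, N\}$ by an $N$-tuple of distinct elements. For $n \in u(a)$, we may apply
(2) to $F \cup \{a\}$, adding $N$ successors of $x$ which each have the type of $z$ over $F$, and so lie in $Y$, and on which $R_n(a, -)$ is prescribed
at will. So for every $N \ge n$, the relation $R_n(a, -)$ has exactly
\[ 2^{N(N-1) \cdots (N-n+1)} \]
$N$-patterns on $Y$. These facts are first order. So if $Y' \subseteq \suc(y)$ is equivalent to $Y$, then $Y'$ carries $n$-ary relations $Q_n$, for
$n \in u(a)$, having the same numbers of patterns.

By Theorem \ref{3.2}, all the $Q_n$ are unions of types over a single finite substructure $F'$ containing $y$. Let $a_1, \ldots, a_k$ be the members of
$I \cap F'$ which $p$ maps to $y$. They differ from $a$, since $x \neq y$. Choose $n$ by (3), with $\ell = |F'|$. Let $z_1, \ldots, z_n$ be distinct
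successors of $y$. An instance of some $R_m$ in $F' \cup \{z_1, \ldots, z_n\}$ which involved all the $z_j$ would have some $a_i$ as its first argument,
and would have $n \le m \le n + \ell$. So by (d) there is no such instance. By (1), the type over $F'$ of any $n$-tuple from $\suc(y)$ is therefore
determined by the types of its subtuples of length $n-1$. If $K$ is the number of types over $F'$ of $(n-1)$-tuples from $\suc(y)$, it follows that $Q_n$
has at most $K^{N^{n-1}}$ $N$-patterns. For large $N$ this is too few, and (ii) is proved.

Finally, consider any pruned subtree. By (i), above each of its nodes there is one having infinitely many successors in the subtree. Choose such a node,
and then another, $z$, strictly above it. The level of the subtree containing $z$ is infinite, so by (ii) it contains a node whose successor set is not
equivalent to that of $z$. Thus the subtree is not balanced. Similarly, given finite partitions of $L_1$ and $L_2$, some piece of the first contains
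distinct nodes $x$ and $y$, and some piece $Y$ of the second meets $\suc(x)$ in an infinite set. By (ii), $\suc(x) \cap Y$ and $\suc(y) \cap Y$ are not
equivalent. \end{proof}

The second question in \cite{PT} asks for a member of $\Delta \setminus \Delta_5$ which cannot be expressed as a tree with $\omega$ levels and
`simpler' successor sets, even if this operation is iterated. No definition of `simpler' is given there, but the following example serves for any
definition under which a set mapping onto $M$ does not count as simpler than $M$.

\begin{theorem} \label{6.3} In some extension there is an infinite Dedekind finite set $M$ such that every infinite subset of $M$ maps onto $M$, and no
infinite subset of $M$ is a countable union of finite sets. Consequently every infinite subset of $M$ lies in $\Delta \setminus \Delta_5$, and any tree
with at most $\omega$ levels on such a subset has a successor set which maps onto $M$. \end{theorem}

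\begin{proof} The finite sets with one binary operation form an amalgamation class, since we can take a union and define the missing products
arbitrarily. Let $\mathfrak M$ be the Fra\"iss\'e limit, and working over Cohen's model, let $M$ be a generic quotient for its theory. By Lemma \ref{3.1},
finite subsets of $M$ generate finite substructures. Two further properties of $\mathfrak M$ are schemes of first order statements, and so hold in $M$:
isomorphisms between finite substructures preserve all formulae, and any finite extension of a finite substructure $F$ embeds over $F$. In particular,
the type over $F$ of an element outside $F$ has infinitely many realizations. As in the previous proof, the union of any $\omega$-sequence of finite
subsets of $M$ is finite. So $M$ is Dedekind finite, and has the second property stated.

Let $Y \subseteq M$ be infinite. It is a union of types over some finite substructure $F$. Choose $y_0 \in Y \setminus F$ and $b \in M \setminus F$. We
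show that $y \mapsto b \cdot y$ maps $Y$ onto $M$. Given $x \in M$, let $E$ be the substructure generated by $F \cup \{b, x\}$. Let $D$ be a copy over $F$
of the substructure generated by $F \cup \{y_0\}$, chosen so that $D \cap E = F$, and let $y_1$ be the copy of $y_0$. As $b \not\in D$ and
$y_1 \not\in E$, we can extend the operations of $D$ and $E$ to $D \cup E$ so that $b \cdot y_1 = x$. Embed this structure in $M$ over $E$. The image $y$
of $y_1$ has the same type over $F$ as $y_0$, so $y \in Y$, and $b \cdot y = x$.

If we remove a point from $Y$, what is left still maps onto $M$, and hence onto $Y$. So $Y \not\in \Delta_5$. If a tree on $Y$ had only finite successor
sets, then its levels would express $Y$ as a countable union of finite sets. So some successor set is infinite, and maps onto $M$. \end{proof}

In particular, consider the class of sets which are not in bijection with any infinite subset of $M$. It contains $\Delta_5$, and it contains every tree
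with at most $\omega$ levels whose successor sets it contains. So no iteration of the tree construction starting from $\Delta_5$, even a transfinite one,
reaches $M$ or any of its infinite subsets.

We end with two questions which remain. Does ZF prove that $\Delta_5^s = \Delta_5$? If so, Theorem \ref{4.2} characterizes the theories of all dually
Dedekind finite structures. And what is the analogue of Theorem \ref{5.1} for $\Delta_4$? This amounts to asking for the complexity of the set of
sentences having a finite or $\aleph_0$-categorical model.

\end{document}
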